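\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mean}{\mathrm m}
\newcommand{\dmu}{\,d\mu}
\newcommand{\eps}{\varepsilon}
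\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator*{\logE}{\mathbb E^{\log}}
\DeclareMathOperator*{\LIM}{LIM}

\title{\bfseries Polynomial progressions and products\\ in sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove density theorems for sum-product patterns of arbitrary length. If $P_1,\dots,P_m$ are integer polynomials vanishing at $1$, then every set of positive upper logarithmic density contains $\{x,x+P_1(y),\dots,x+P_m(y),xy\}$ for some $x,y\geq2$, and no other integer polynomials have this property. This extends a theorem of Richter on pairs $\{x+Q(y),xy\}$. For polynomials vanishing at $0$, we show that the densities of Richter and of Richter and Tsinas do not force $\{x,x+y,x+2y,xy\}$, and we construct a multiplicatively invariant density that forces all such patterns.
\end{abstract}

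\tableofcontents

\section{Introduction}

Let $\cP\subseteq\Z[y]$ be a finite set of polynomials. This paper concerns the pattern
\begin{equation}\label{pattern}
\{x+P(y):P\in\cP\}\cup\{xy\}.
\end{equation}
Moreira \cite{Mor} proved that if all members of $\cP$ vanish at $0$, then every finite coloring of $\N$ has a monochromatic copy of \eqref{pattern}. The case $\{x,x+y,xy\}$ was a landmark on the way to Hindman's conjecture about $\{x,y,x+y,xy\}$, a proof of which has recently been announced \cite{OAI}. Two parts of \eqref{pattern} are covered by classical density theorems: the polynomial progression by the theorem of Bergelson and Leibman \cite{BL}, and the pair $\{x,xy\}$ by that of Davenport and Erd\H os \cite{DE}. One would like a density theorem for the whole pattern.

The first such theorems are due to Richter \cite[Theorems 1.5 and 1.7]{Ric}. He found $\{x+Q(y),xy\}$ in every set of positive upper logarithmic density when $Q(1)=0$, and in every set that is large for a multiplicatively invariant density $d^\#$ when $Q(0)=0$. Richter and Tsinas \cite{RTs} then constructed, for each degree and each exponent $e$, a subadditive density that forces $\{x,x+P(y),xy^e\}$ when $P(0)=0$. In other directions, Green and Sawhney \cite{GS} obtained bounds for monochromatic pairs $\{x+y,xy\}$, Richter and Ter\"av\"ainen \cite{RTe} found $\{x,x+y,\dots,x+ky,xy\}$ in the shifted primes, and Li and Su \cite{LS} disproved an infinite version of Richter's first theorem.

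To our knowledge, the existing density theorems thus stop at two points for logarithmic density, and at three points for densities built for the purpose. We remove both restrictions.

\subsection{Main results}

We write $[N]=\{1,\dots,N\}$. For finite $B\subseteq\N$, the ordinary average over $B$ is denoted by $\E_{n\in B}$, and the average with weights proportional to $1/n$ by $\logE_{n\in B}$. The upper logarithmic density of $A\subseteq\N$ is $\overline\delta(A)=\limsup_N\logE_{n\in[N]}1_A(n)$.

\begin{theorem}\label{thmA}
For a finite set $\cP\subseteq\Z[y]$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $P(1)=0$ for all $P\in\cP$.
\item Every $A\subseteq\N$ with $\overline\delta(A)>0$ contains \eqref{pattern} for some $x,y\geq2$.
\end{enumerate}
\end{theorem}

Richter's theorem is the implication (i)$\Rightarrow$(ii) for $|\cP|=1$. Taking $\cP=\{0,y-1,\dots,k(y-1)\}$, we find in $A$ an arithmetic progression $x,x+h,\dots,x+kh$ together with $x+xh$. This appears to be new even for $k=1$. Upper density cannot replace $\overline\delta$ \cite[Example 1.6]{Ric}, and the squarefree numbers show that $xy^2$ cannot replace $xy$.

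The implication (ii)$\Rightarrow$(i) is elementary. Suppose $P(1)\neq0$ and choose a prime $p\nmid P(1)$. If $x+P(y)\equiv xy\equiv r\pmod p$, then $r(y-1)\equiv yP(y)$, and so $y\not\equiv1$. Hence $r$ is one of at most $p-1$ values of $yP(y)/(y-1)$, and some residue class modulo $p$ contains no pair $\{x+P(y),xy\}$.

The other implication follows from a finite statement in which $y$ is bounded.

\begin{theorem}\label{thmFin}
Let $\delta>0$ and let $\cP\subseteq\Z[y]$ be a finite set of polynomials vanishing at $1$. There is $C=C(\delta,\cP)$ with the following property. If $M,N\in\N$, $N\geq CM$ and $\logE_{M<n\leq N}1_A(n)\geq\delta$, then for some $2\leq y\leq C$ we have
\[
\logE_{M<x\leq N}1_A(xy)\prod_{P\in\cP}1_A(x+P(y))\geq\frac1C.
\]
\end{theorem}

The general form of Moreira's theorem \cite[Theorem 1.4]{Mor} involves several variables. It too has a density counterpart. Put $y_I=\prod_{i\in I}y_i$.

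\begin{theorem}\label{thmMulti}
For $j\in[r]$, let $\cF_j$ be a finite set of functions $f\colon\N^j\to\Z$ such that, for all $y_1,\dots,y_{j-1}$, the function $f(y_1,\dots,y_{j-1},\cdot)$ is a polynomial vanishing at $1$. If $\overline\delta(A)>0$, then there are $x,y_1,\dots,y_r\geq2$ such that
\[
xy_I+\sum_{j\in[r]\setminus I}f_j(y_1,\dots,y_j)\in A\qquad\text{for all }I\subseteq[r]\text{ and all }f_j\in\cF_j.
\]
\end{theorem}

For polynomials vanishing at $0$, a new obstruction appears at four points.

\begin{example}\label{example}
Let $\alpha$ be irrational, let $\|\cdot\|$ be the distance to $\Z$, and put
\[
A=\{n\in\N:\|\alpha n^2\|<\tfrac1{50},\ \|4\alpha n\|>\tfrac14\}.
\]
By Weyl's theorem, each set $A/m=\{n:mn\in A\}$ has density $\frac1{50}$, uniformly on long intervals. So $A$ has density $\frac1{50}$ both for $d^\#$ and for the densities of \cite{RTs}. However, $4xy=4(x+y)^2-(x+2y)^2-3x^2$, so $x,x+y,x+2y\in A$ implies $\|4\alpha xy\|<\frac8{50}$. Thus $A$ contains no set $\{x,x+y,x+2y,xy\}$.
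\end{example}

A density that forces longer patterns must therefore vanish on this set. For each $e\in\N$ we construct such a density $d_e$ in Definition~\ref{defdens}, by refining the construction of \cite{RTs}.

\begin{theorem}\label{thmB}
The function $d_e$ is monotone and subadditive, $d_e(\emptyset)=0$, $d_e(\N)=1$, and $d_e(A/b^e)=d_e(A)$ for all $b\in\N$. If $d_e(A)>0$, then for every finite set $\cP\subseteq\Z[y]$ of polynomials vanishing at $0$ there are $x>y\geq2$ with
\[
\{x+P(y):P\in\cP\}\cup\{xy^e\}\subseteq A.
\]
\end{theorem}

In particular, $d_1$ is multiplicatively invariant, as asked for in \cite[Question 7.1]{Ric}, and it forces all of Moreira's patterns \eqref{pattern} at once. The content of Theorem~\ref{thmB} lies in the explicit form of $d_e$, since a $\{0,1\}$-valued subadditive density forcing these patterns can be extracted from the coloring theorem.

\subsection{Statement of the main technical result}

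A \emph{system} $(X,\mu,T)$ is a standard probability space with an invertible measure-preserving map. Functions are real-valued, and $T^nF=F\circ T^n$.

\begin{definition}
An \emph{affine system} is a system together with injective Borel maps $S_q\colon X\to X$, $q\in\N$, such that, with $X_q=S_qX$:
\begin{enumerate}[label=(A\arabic*)]
\item $S_1$ is the identity, $S_{qr}=S_q\circ S_r$, and $S_q\circ T=T^q\circ S_q$;
\item $\int F\circ S_q\dmu=q\int_{X_q}F\dmu$ for all bounded measurable $F$;
\item $X_p\cap X_q=X_{pq}$ for distinct primes $p,q$.
\end{enumerate}
\end{definition}

Let $\LIM$ denote the limit along a fixed non-principal ultrafilter on $\N$. For a bounded sequence $b$, put
\[
\E_{p\in\bP}b(p)=\LIM_{w}\LIM_{M}\logE_{\substack{p\leq M\text{ prime}\\p\equiv1\ (w!)}}b(p),\qquad
\E_{y\in\bP^k}b(y)=\E_{p_1\in\bP}\cdots\E_{p_k\in\bP}b(p_1\cdots p_k).
\]
For each $q$, these means depend only on the values of $b$ on $1+q\N$, so $b$ need only be defined there. Note also that $\E_{y\in\bP^{k+l}}b(y)=\E_{n\in\bP^l}\E_{y\in\bP^k}b(ny)$.

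\begin{theorem}\label{tech}
Let $\delta>0$ and let $\cP\subseteq\Z[y]$ be a finite set of polynomials vanishing at $1$. There is $c=c(\delta,\cP)>0$ such that, for every affine system and every $E\subseteq X$ with $\mu(E)\geq\delta$, some $k\geq2$ satisfies
\[
\E_{y\in\bP^k}\mu\Big(S_y^{-1}E\cap\bigcap_{P\in\cP}T^{-P(y)}E\Big)\geq c.
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{tech} implies Theorems~\ref{thmA}, \ref{thmFin} and \ref{thmMulti}]
Let $A_j\subseteq\N$ and $N_j/M_j\to\infty$. On the compact space $X=\widehat\Z\times\{0,1\}^{\Q_{>0}\times\Q}$ define
\[
T(z,\xi)=\big(z+1,(\xi(a,a+b))_{a,b}\big),\qquad S_q(z,\xi)=\big(qz,(\xi(qa,b))_{a,b}\big).
\]
Then $X_q$ is the clopen set $\{z\in q\widehat\Z\}$, and (A1) and (A3) hold. The points $\omega_j(n)=(n,(1_{A_j}(an+b))_{a,b})$ satisfy $T\omega_j(n)=\omega_j(n+1)$ and $S_q\omega_j(n)=\omega_j(qn)$. Let $\mu$ be a weak* limit point of the measures $\logE_{M_j<n\leq N_j}\delta_{\omega_j(n)}$. Replacing $(M_j,N_j]$ by its translate by $1$ or its dilate by $q$ changes a sum $\sum F(\omega_j(n))/n$ by $O_{q,F}(1)$. Hence $\mu$ is $T$-invariant and satisfies (A2). The set $E=\{\xi(1,0)=1\}$ is clopen, and $\omega_j(n)\in E$ if and only if $n\in A_j$.

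If Theorem~\ref{thmFin} failed, we could apply this construction to counterexamples with $C=j$. Then $\mu(E)\geq\delta$, while the intersection in Theorem~\ref{tech} would be null for all $y\geq2$, a contradiction. Theorem~\ref{thmA} follows by taking $M=1$.

For Theorem~\ref{thmMulti}, take $A_j=A$, $M_j=1$ and $N_j$ such that $\mu(E)>0$. We first note that polynomials with rational coefficients are allowed. If $\cQ\subseteq\Q[y]$ is finite, contains $0$, vanishes at $1$ and has common denominator $D$, then Theorem~\ref{tech} for $S_DE$ and $D\cQ$ gives $y\in1+D\N$ with $\mu(S_y^{-1}E\cap\bigcap_{Q\in\cQ}T^{-Q(y)}E)>0$. The same holds for any set of positive measure in place of $E$. Starting from $E_0=E$, we can therefore choose $y_1,\dots,y_r\geq2$ in turn so that
\[
E_j=S_{y_j}^{-1}E_{j-1}\cap\bigcap_{Q\in\cQ_j}T^{-Q(y_j)}E_{j-1}
\]
has positive measure. Here $\cQ_j$ consists of $0$ and the polynomials $f(y_1,\dots,y_{j-1},\cdot)/y_I$ with $f\in\cF_j$ and $I\subseteq[j-1]$. As $E_r$ is clopen, it contains $\omega_1(x)$ for some $x\geq2$. Then $\phi_1\circ\dots\circ\phi_r(x)\in A$ whenever each $\phi_j$ is multiplication by $y_j$ or translation by some $Q(y_j)$ with $Q\in\cQ_j$. Choose the multiplication for $j\in I$, and the translation by $f_j(y_1,\dots,y_j)/y_{I\cap[j-1]}$ for $j\notin I$.
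\end{proof}

The proof of Theorem~\ref{tech} is outlined in Section~\ref{outline}.

\section{Preliminaries}

\subsection{Preliminaries from multiplicative number theory}

For a finite set $\cR$ of primes, put $\sigma(\cR)=\sum_{p\in\cR}1/p$. In an affine system the sets $X_p$ have measure $1/p$ and are pairwise independent. This gives the Tur\'an--Kubilius inequality
\begin{equation}\label{TK}
\|N_\cR-1\|_2^2\leq\sigma(\cR)^{-1},\qquad\text{where }N_\cR=\logE_{p\in\cR}p1_{X_p}.
\end{equation}
The following consequence is used here as it is in \cite{Ric}.

\begin{lemma}\label{lemTK}
If the functions $\Phi_y$ are uniformly bounded, then
\[
\E_{n\in\bP^l}\E_{y\in\bP^k}\int\Phi_y\circ S_n\dmu=\E_{y\in\bP^k}\int\Phi_y\dmu.
\]
\end{lemma}

\begin{proof}
By (A2), $\logE_{p\in\cR}\int\Phi_y\circ S_p\dmu=\int N_\cR\Phi_y\dmu$. Average over $y$, apply \eqref{TK}, and use that the reciprocals of the primes $p\equiv1\pmod{w!}$ have infinite sum. This proves the case $l=1$, and the general case follows by induction.
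\end{proof}

We also need means over the integers. For $i\in\{0,1\}$, we write $\E_{n\to i}b(n)=L$ if
\[
\lim_{w\to\infty}\limsup_{H\to\infty}\Big|\E_{h\in[H]}b(i+w!h)-L\Big|=0.
\]
Let $\mathcal C_{m,d}$ be the closed convex hull, under pointwise convergence, of all sequences $h\mapsto\int\prod_{i=1}^mT^{p_i(h)}F_i\dmu$ with $|F_i|\leq1$ and $p_i\in\Z[h]$ of degree at most $d$.

\begin{lemma}\label{primes}
Suppose that, for some $m,d$ and all large $w$, the sequence $h\mapsto b(1+w!h)$ lies in $\mathcal C_{m,d}$. If $\E_{n\to1}b(n)$ exists, then it equals $\E_{p\in\bP}b(p)$.
\end{lemma}

\begin{proof}
Let $\Lambda_w(h)=\frac{\varphi(w!)}{w!}\log(1+w!h)$ if $1+w!h$ is prime, and $\Lambda_w(h)=0$ otherwise. By \cite[Lemma 3.5]{FHK}, there is $t=t(m,d)\geq2$ such that
\[
\sup_{a\in\mathcal C_{m,d}}\Big|\E_{h\in[H]}(\Lambda_w(h)-1)a(h)\Big|\ll_t\|(\Lambda_w-1)1_{[H]}\|_{U^t(\Z/tH\Z)}+o_{H\to\infty}(1).
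\]
(The bound there is uniform in the polynomials and functions, so it passes to the closed convex hull.) The Gowers norm tends to $0$ as $H\to\infty$ and then $w\to\infty$. Indeed, after expanding its $2^t$-th power, the theorem of Green, Tao and Ziegler on linear equations in primes \cite{GT1,GT2,GTZ} evaluates each term, with normalized singular series $\prod_{p>w}(1+O_t(p^{-2}))$. Partial summation now converts the weights $\log p$ into the weights $1/p$.
\end{proof}

\subsection{Preliminaries from ergodic theory}

A \emph{basic $s$-step nilsequence} has the form $F(a^nx_0)$, where $G/\Gamma$ is an $s$-step nilmanifold, $a\in G$, $x_0\in G/\Gamma$, and $F$ is continuous. An \emph{$s$-step nilsequence} is a uniform limit of these. We say that a system has \emph{order $s$} if the bounded functions $F$ for which $(F(T^nx))_{n\in\Z}$ is an $s$-step nilsequence for almost every $x$ are dense in $L^2(\mu)$. By truncation, the approximants of a $[0,1]$-valued function can be taken $[0,1]$-valued.

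Let $\cZ_s$, $s\geq1$, be the Host--Kra factors \cite{HK05,HK18}. We use the following facts, in which ergodicity is not assumed.

\begin{enumerate}[label=(E\arabic*)]
\item The factor $\cZ_s$ is the same for $T$ and for $T^q$. It contains the invariant sets, and its formation commutes with restriction to an invariant set \cite{HK18}.
\item For all $m,d$ there is $s$ with the following property \cite{Lei05a}. Let $p_1,\dots,p_m$ be non-constant integer-valued polynomials of degree at most $d$ with non-constant pairwise differences. If $F_1,\dots,F_m$ are bounded and $\E(F_1\mid\cZ_s)=0$, then $\E_{h\in[H]}\prod_iT^{p_i(h)}F_i\to0$ in $L^2(\mu)$.
\item The factor $\cZ_s$ has order $s$ \cite[Proposition 3.1]{CFH}. (That result is stated for one-sided orbits, but a nilsequence is determined by its values on any half-line.)
\item For all $\eta>0$ and $s,v\in\N$ there is $C\in\N$ with the following property. If measure-preserving maps $R_1,\dots,R_v$ generate a nilpotent group of class at most $s$, and $0\leq F\leq1$ has integral at least $\eta$, then $\sum_{m=1}^C\int\prod_iF\circ R_i^m\dmu\geq1/C$.
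\end{enumerate}

\smallskip
Leibman's nilpotent Szemer\'edi theorem \cite{Lei98} says that in the setting of (E4) the integral is positive for some $m\geq1$. The uniform version follows by compactness. Each action and function $F$ determine an invariant measure on $[0,1]^{\mathsf N}$, where $\mathsf N$ is the free nilpotent group of class $s$ on $v$ generators, and a weak* limit of counterexamples would contradict Leibman's theorem.

In an affine system, $S_q$ is an isomorphism from $(X,\mu,T)$ to $(X_q,q\mu|_{X_q},T^q)$. So (E1) gives $X_q\in\cZ_s$ and
\begin{equation}\label{HKinv}
\E(F\circ S_q\mid\cZ_s)=\E(F\mid\cZ_s)\circ S_q.
\end{equation}

\subsection{Preliminaries concerning polynomial orbits}

A \emph{polynomial orbit} in $G/\Gamma$ is a map $\zeta(\bn)=a_1^{p_1(\bn)}\cdots a_t^{p_t(\bn)}x_0$ on $\Z^r$, with $a_i\in G$ and integer polynomials $p_i$. An \emph{$s$-step polynomial nilsequence} is a uniform limit of sequences $F\circ\zeta$ with $F$ continuous and $G$ of step at most $s$. This class is closed under sums, products and polynomial substitutions. By a \emph{lattice coset} we mean a coset of a finite-index subgroup of $\Z^r$.

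\begin{theorem}[Leibman \cite{Lei05b}]\label{orbit}
Let $\zeta$ be a polynomial orbit.
\begin{enumerate}[label=(\roman*)]
\item There are $q\in\N$ and a closed connected subgroup $H\leq G$ such that $Y=H\zeta(0)$ is closed and contains $\zeta(q\Z^r)$, and $\zeta$ is well distributed for the Haar measure $m_Y$ along every lattice coset contained in $q\Z^r$. We call $Y$ the \emph{principal component} of $\zeta$.
\item The orbit $\zeta$ is a continuous image of an orbit $b_1^{n_1}\cdots b_r^{n_r}x_1$ of commuting translations on another nilmanifold. For such a linear orbit, $q$ can be chosen so that all finite-index subgroups of $q\Z^r$ act uniquely ergodically on the principal component.
\end{enumerate}
\end{theorem}

For $\psi=F\circ\zeta$ put $\mean(\psi)=\int_YF\,dm_Y$, and extend $\mean$ to uniform limits. By (i), the averages of a polynomial nilsequence $\psi$ along lattice cosets in $q\Z^r$ are uniformly close to $\mean(\psi)$ once $q$ is sufficiently divisible.

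\begin{lemma}\label{fubini}
For a polynomial nilsequence $\psi$, the iterated mean $\E_{n_1\to0}\cdots\E_{n_r\to0}\psi(\bn)$ exists and equals $\mean(\psi)$. The same holds in any order of the variables.
\end{lemma}

\begin{proof}
By Theorem~\ref{orbit}(ii) we may assume $\psi(\bn)=F(b_1^{n_1}\cdots b_r^{n_r}x_1)$. Let $\nu_j$ be the Haar measure on the principal component $Y_j$ of the orbit of $x_1$ under $b_j,\dots,b_r$, and let $\nu_{r+1}=\delta_{x_1}$. Choose one $q$ that works for all $j$. If $q\mid q'$, then every limit point of $\E_{h\in[H]}(b_j^{q'h})_*\nu_{j+1}$ is supported on $Y_j$ and invariant under $b_j^{q'},b_{j+1}^q,\dots,b_r^q$, so it equals $\nu_j$. Apply this for $j=r,\dots,1$ to the functions $F\circ b_1^{n_1}\cdots b_{j-1}^{n_{j-1}}$.
\end{proof}

A \emph{correlation sequence} is a linear combination of sequences
\[
a(n,\bh)=\int\prod_iT^{p_i(n,\bh)}F_i\dmu,\qquad \bh=(h_1,\dots,h_r),\quad r\geq0,
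\]
where the $F_i$ are bounded and the $p_i$ are rational polynomials with $p_i(1,0)\in\Z$. It is defined on $(1,0)+q\Z^{r+1}$ for some $q$. The substitution $(n,\bh)\mapsto(1+qn,q\bh)$ makes the coefficients integers and moves the center to the origin. We make such substitutions without comment when we apply the results above.

\begin{lemma}\label{corr}
Let $a$ be a correlation sequence in a system of order $s$.
\begin{enumerate}[label=(\roman*)]
\item The mean $\E_{n\to1}\E_{h_1\to0}\cdots\E_{h_r\to0}a(n,\bh)$ exists in every order of the variables and does not depend on the order.
\item For every $k$, it is unchanged if the outermost mean $\E_{n\to1}$ is replaced by $\E_{n\in\bP^k}$.
\item If $r=0$, then it equals $\E_{h\to0}a(1+jh)$ for every $j\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating the $F_i$ in $L^2$ approximates $a$ uniformly. So we may assume that, for almost every $x$, the integrand at $x$ is a polynomial nilsequence $\psi_x$. By Lemma~\ref{fubini}, Theorem~\ref{orbit}(i) and dominated convergence, the means in (i) and (iii) all equal $\int\mean(\psi_x)\dmu$.

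For (ii), let $b(n)=\E_{h_1\to0}\cdots\E_{h_r\to0}a(n,\bh)$. For fixed $u\in1+q\Z$, a constant multiple of $n\mapsto b(un)$ satisfies the hypotheses of Lemma~\ref{primes}. Thus $\E_{p\in\bP}b(up)=\E_{n\to1}b(un)$. By Theorem~\ref{orbit}(i) and dominated convergence, the right side tends to $\E_{n\to1}b(n)$ as $u\to1$ in $\widehat\Z$. Now average over $u\in\bP^{k-1}$.
\end{proof}

\begin{lemma}\label{diag}
Let $\zeta\colon\Z^r\to G/\Gamma$ be a polynomial orbit with principal component $X_0$. For $v$ in a finite set $V$, let $\phi_v\colon\Z^{r+1}\to\Z^r$ be an integer polynomial map with $\phi_v(\bn,0)=\bn$. Let $Y$ be the principal component of $(\zeta\circ\phi_v)_{v\in V}$, with associated group $H\leq G^V$. Then $Y$ contains the diagonal of $X_0^V$, and every coordinate of every element of $H$ preserves $X_0$ and $m_{X_0}$.
\end{lemma}

\begin{proof}
Choose $q$ that works in Theorem~\ref{orbit}(i) for both orbits. Setting the last variable to $0$ shows that $Y$ contains the diagonal. Since $\phi_v(q\Z^{r+1})\subseteq q\Z^r$, we also have $Y\subseteq X_0^V$. Write $X_0=H_0\zeta(0)$. Each coordinate of a one-parameter subgroup of $H$ moves $\zeta(0)$ within $X_0$. Stabilizers are discrete, so its generator lies in the Lie algebra of $H_0$. As $H$ is connected, $H\leq H_0^V$.
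\end{proof}

\section{The structure theorem}

\subsection{Statement of the structure theorem}

A \emph{family} is a uniformly bounded collection $\Phi=(\Phi_y)$ of elements of $L^\infty(\mu)$, indexed by $y\in1+q\N$ for some $q$. We identify two families that agree on some such progression. Put
\[
\langle\Phi,\Psi\rangle_k=\E_{y\in\bP^k}\int\Phi_y\Psi_y\dmu,\qquad\|\Phi\|_k^2=\langle\Phi,\Phi\rangle_k.
\]

\begin{definition}
Let $\cZ$ be a factor of order $s$. The set $\cD(\cZ)$ of \emph{structured families} consists of the families
\begin{equation}\label{struct}
\Phi_y=\phi\big(T^{P_1(y)}1_{C_1},\dots,T^{P_m(y)}1_{C_m}\big),
\end{equation}
where $\phi\colon\{0,1\}^m\to\R$, the $P_i\in\Q[y]$ satisfy $P_i(1)\in\Z$, and the $C_i$ are measurable sets with $C_i\in\cZ$ whenever $P_i$ is non-constant.
\end{definition}

We record four properties of $\cD=\cD(\cZ)$.
\begin{enumerate}[label=(D\arabic*)]
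\item Any function of finitely many members of $\cD$ lies in $\cD$.
\item If $\Phi\in\cD$, then $(\Phi_{ny})_y\in\cD$ for all $n$ in some progression $1+q\N$.
\item The restriction of $\langle\cdot,\cdot\rangle_k$ to $\cD$ does not depend on $k$. We denote it by $\langle\cdot,\cdot\rangle$.
\item In an affine system with $\cZ=\cZ_s$, the map $\Phi\mapsto(\Phi_y\circ S_n)_y$ sends $\cD$ onto $\cD$ for every $n$.
\end{enumerate}
The first two are clear. For (D3), expand into products, condition the factor that does not depend on $y$ on $\cZ$, and apply Lemma~\ref{corr}(ii). For (D4), we may assume $P_i(1)=0$. Then
\begin{equation}\label{commute}
(T^{P_i(y)}F)\circ S_n=T^{P_i(y)/n}(F\circ S_n)
\end{equation}
on some progression $1+q\N$. By \eqref{HKinv}, both $S_n^{-1}C$ and $S_nC$ lie in $\cZ_s$ when $C$ does, and (D4) follows.

The structure theorem approximates $f\circ S_{ny}$ by one structured family evaluated at the product $ny$. The error is invisible to structured test families, even if these depend arbitrarily on $n$.

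\begin{theorem}[Structure theorem]\label{structure}
Consider an affine system, and let $s\geq1$ and $\cD=\cD(\cZ_s)$. Let $f\colon X\to[0,1]$ satisfy $\int f\dmu\geq\delta>0$, and let $\eps>0$. Then there are $k,l\geq2$ and a $[0,1]$-valued $\Phi\in\cD$ such that
\begin{equation}\label{S1}
\E_{n\in\bP^l}\int(f\circ S_n)\,\Phi_n\dmu\geq\frac{\delta^2}2,
\end{equation}
and such that, for every choice of families $K^{(n)}\in\cD$ bounded by $1$,
\begin{equation}\label{S2}
\Big|\E_{n\in\bP^l}\E_{y\in\bP^k}\int K^{(n)}_y\,(f\circ S_{ny}-\Phi_{ny})\dmu\Big|\leq\eps.
\end{equation}
\end{theorem}

\subsection{Outlining the proof of Theorem~\ref{tech}}\label{outline}

For two-point patterns, Richter shows that only the rational spectrum of $T$ matters. The identity in Example~\ref{example} shows that for longer patterns the product $xy$ interacts with higher-order structure. We do not try to describe this interaction. Instead, we first reduce the additive terms to a Host--Kra factor.

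\begin{theorem}[The ``random'' component]\label{random}
Let $\cP\subseteq\Z[y]$ be a finite set of polynomials vanishing at $1$. There is $s=s(\cP)\geq1$ such that the following holds in every affine system. If $g$ and $f_P$, $P\in\cP$, are bounded, and $\E(f_{P_0}\mid\cZ_s)=0$ for some $P_0\neq0$, then
\[
\E_{y\in\bP^k}\int(g\circ S_y)\prod_{P\in\cP}T^{P(y)}f_P\dmu=0\qquad\text{for all }k\geq2.
\]
\end{theorem}

The additive terms then form a structured family, so Theorem~\ref{structure} lets us replace the multiplicative term by $\Phi_{ny}$. What remains is a recurrence statement without dilations. Its constant must not depend on the complexity of $\Phi$.

\begin{theorem}[The ``structured'' component]\label{structured}
Let $\eta>0$ and $s\in\N$, and let $\cP\subseteq\Z[y]$ be a finite set of polynomials vanishing at $1$, with $0\in\cP$. There is $c_2=c_2(\eta,s,\cP)>0$ with the following property. Let $(X,\mu,T)$ have order $s$, let $\Phi$ be a $[0,1]$-valued structured family for the full $\sigma$-algebra, and let $B_n\subseteq X$ be measurable sets. If $\E_{n\in\bP^l}\int1_{B_n}\Phi_n\dmu\geq\eta$, then for every $k$,
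\[
\E_{n\in\bP^l}\E_{y\in\bP^k}\int\Phi_{ny}\prod_{P\in\cP}T^{P(y)/n}1_{B_n}\dmu\geq c_2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tech} assuming Theorems~\ref{structure}, \ref{random} and \ref{structured}]
We may assume $0\in\cP$. Take $s$ from Theorem~\ref{random}, and let $c_2=c_2(\delta^2/8,s,\cP)$. Put
\[
E'=\{\E(1_E\mid\cZ_s)\geq\delta/2\},\qquad f=1_{E\cap E'},\qquad K_y=f\prod_{P\in\cP\setminus\{0\}}T^{P(y)}1_{E'}.
\]
Then $\int f\dmu\geq\delta/2$ and $K\in\cD(\cZ_s)$. Apply Theorem~\ref{structure} to $f$ with $\eps=c_2/2$ to obtain $k$, $l$ and $\Phi$.

By Theorem~\ref{random}, we may replace $1_E$ by $\E(1_E\mid\cZ_s)$ in the terms with $P\neq0$. So the mean in Theorem~\ref{tech} is at least $(\delta/2)^{|\cP|}I$, where $I=\E_{y\in\bP^k}\int K_y\,(f\circ S_y)\dmu$. By Lemma~\ref{lemTK}, (D4) and \eqref{S2},
\begin{equation}\label{Ibound}
I=\E_{n\in\bP^l}\E_{y\in\bP^k}\int(K_y\circ S_n)(f\circ S_{ny})\dmu\geq\E_{n\in\bP^l}\E_{y\in\bP^k}\int(K_y\circ S_n)\,\Phi_{ny}\dmu-\frac{c_2}2.
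\end{equation}

In the last integral, only $\cZ_s$-measurable functions are translated by amounts depending on $y$. We can therefore discard the dynamics above $\cZ_s$. Let $\pi\colon X\to Z$ be the factor map for $\cZ_s$. Give $X'=Z\times[0,1]$ the product measure and the map $T'=T\times\mathrm{id}$. By (E3), $X'$ has order $s$. Disintegrate $\mu$ over $Z$ and represent the fiber measures as images of Lebesgue measure \cite[Lemma 3.22]{Kal}. This gives a measure-preserving map $\iota\colon X'\to X$ with $\pi(\iota(z,\theta))=z$.

For $C\in\cZ_s$ we have $(T^m1_C)\circ\iota=T'^m(1_C\circ\iota)$. Hence $(\Phi_y\circ\iota)_y$ is a structured family on $X'$. Let $B_n=\iota^{-1}S_n^{-1}(E\cap E')$. Since $S_n^{-1}E'\in\cZ_s$, \eqref{commute} gives
\[
K_y\circ S_n\circ\iota\geq\prod_{P\in\cP}T'^{P(y)/n}1_{B_n}.
\]
By \eqref{S1}, Theorem~\ref{structured} applies on $X'$ with $\eta=\delta^2/8$. So the last mean in \eqref{Ibound} is at least $c_2$, and $I\geq c_2/2$.
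\end{proof}

\section{Proof of the structure theorem}

We show that the distance from $(f\circ S_y)_y$ to $\cD$ increases with the number of prime factors of $y$, and hence stabilizes. An energy argument of a different kind, across scales of primes, appears in \cite{GS}.

For a $[0,1]$-valued family $g$, put $D_k(g)=\inf_{\Phi\in\cD}\|g-\Phi\|_k^2$. By truncation and (D1), the infimum may be restricted to $[0,1]$-valued $\Phi$. If $\Phi,K\in\cD$ and $|K|\leq1$, then
\begin{equation}\label{near}
\langle K,g-\Phi\rangle_k^2\leq\|g-\Phi\|_k^2-D_k(g).
\end{equation}
To see this, expand $D_k(g)\leq\|g-\Phi-tK\|_k^2$ with $t=\langle K,g-\Phi\rangle_k$. These remarks apply to any $\cD(\cZ)$. From now on let $\cD=\cD(\cZ_s)$, and write $\Delta_k(f)=D_k((f\circ S_y)_y)$.

\begin{lemma}\label{mono}
For $f\colon X\to[0,1]$ and $k,l\geq1$, we have $\E_{n\in\bP^l}\Delta_k(f\circ S_n)\geq\Delta_k(f)$.
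\end{lemma}

\begin{proof}
By induction it suffices to treat $l=1$. Let $\cR$ be a finite set of primes, and choose a $[0,1]$-valued $\Psi^{(p)}\in\cD$ for each $p\in\cR$. By (D4) and truncation, $\Psi^{(p)}_y=\Phi^{(p)}_y\circ S_p$ for some $[0,1]$-valued $\Phi^{(p)}\in\cD$. Put
\[
\Phi=N_\cR^{-1}\logE_{p\in\cR}p1_{X_p}\Phi^{(p)},
\]
with $\Phi=0$ where $N_\cR=0$. Then $\Phi\in\cD$ and $0\leq\Phi\leq1$. By (A2), convexity and \eqref{TK},
\begin{align*}
\logE_{p\in\cR}\E_{y\in\bP^k}\int(f\circ S_{py}-\Psi^{(p)}_y)^2\dmu
&=\E_{y\in\bP^k}\int\logE_{p\in\cR}p1_{X_p}(f\circ S_y-\Phi^{(p)}_y)^2\dmu\\
&\geq\E_{y\in\bP^k}\int N_\cR(f\circ S_y-\Phi_y)^2\dmu\geq\Delta_k(f)-\sigma(\cR)^{-1/2}.
\end{align*}
Take the infimum over the $\Psi^{(p)}$, and then the limits that define $\E_{p\in\bP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Put $g_y=f\circ S_y$ and $\Delta_k=\Delta_k(f)$. Let $\Phi\in\cD$, and let $K^{(n)}\in\cD$ be bounded by $1$. For fixed $n$, (D2) allows us to apply \eqref{near} to $(g_{ny})_y$ and $(\Phi_{ny})_y$. Averaging over $n$ and using Lemma~\ref{mono}, we get
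\begin{equation}\label{key}
\Big|\E_{n\in\bP^l}\E_{y\in\bP^k}\int K_y^{(n)}(g_{ny}-\Phi_{ny})\dmu\Big|^2\leq\|g-\Phi\|_{k+l}^2-\Delta_k.
\end{equation}
In particular $\Delta_k\leq\Delta_{k+l}\leq1$.

Fix $\tau>0$ with $2\tau\leq\eps^2$ and $3\sqrt\tau\leq\delta^2/4$, and an integer $J\geq4/\delta^2$. Choose $k_0\geq2$ with $\Delta_{k_0}\geq\sup_k\Delta_k-\tau$. For $j\in[J]$, choose a $[0,1]$-valued $\Phi^{(j)}\in\cD$ with $\|g-\Phi^{(j)}\|_{jk_0}^2\leq\Delta_{jk_0}+\tau$. Lemma~\ref{lemTK} gives $\langle1,g\rangle_m\geq\delta$ for all $m$, so $\langle1,\Phi^{(j)}\rangle\geq\delta-\sqrt\tau$ by \eqref{near}.

We now use the Cauchy--Schwarz step from \cite[Theorem 3.6]{Ric} and \cite{AKS}, which is available because of (D3). The average $\E_{j\in[J]}\Phi^{(j)}$ has squared norm at least $\delta^2-2\sqrt\tau$. So some $i<j$ satisfy
\[
\langle\Phi^{(i)},\Phi^{(j)}\rangle\geq\delta^2-2\sqrt\tau-1/J.
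\]
Put $\Phi=\Phi^{(j)}$, $l=ik_0$ and $k=(j-i)k_0$. By \eqref{near}, $\langle\Phi,g\rangle_l\geq\langle\Phi,\Phi^{(i)}\rangle-\sqrt\tau\geq\delta^2/2$, which is \eqref{S1}. Since $k\geq k_0$, the right side of \eqref{key} is at most $2\tau$, which gives \eqref{S2}.
\end{proof}

\section{Controlling the ``random'' component}

The first step below is Richter's multiplicative van der Corput inequality \cite[Theorem 5.2]{Ric}. We then use (E2) where he uses the spectral theorem.

\begin{proof}[Proof of Theorem~\ref{random}]
Choose $s$ so that (E2) holds for up to $2|\cP|$ polynomials of degree at most $\max_{P\in\cP}\deg P$. Assume that all functions are bounded by $1$, and put $K_y=\prod_PT^{P(y)}f_P$. Let $\cR$ be a finite set of primes, all larger than the absolute values of the coefficients occurring in $\cP$. For $z\in\N$, (A2), (A3) and the Cauchy--Schwarz inequality give
\begin{align*}
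\Big|\logE_{p\in\cR}\int K_{pz}\,(g\circ S_{pz})\dmu\Big|^2
&=\Big|\int(g\circ S_z)\logE_{p\in\cR}p1_{X_p}(K_{pz}\circ S_p^{-1})\dmu\Big|^2\\
&\leq\frac1{\sigma(\cR)}+\logE_{p,q\in\cR}1_{p\neq q}\int(K_{pz}\circ S_q)(K_{qz}\circ S_p)\dmu.
\end{align*}
Average over $z\in\bP^{k-1}$ and write $z=ur$, where $r$ is the innermost prime. The theorem follows once we show that, for fixed $u\in\N$ and distinct $p,q\in\cR$,
\begin{equation}\label{offdiag}
\E_{r\in\bP}\int(K_{pur}\circ S_q)(K_{qur}\circ S_p)\dmu=0.
\end{equation}

For $r\equiv1\pmod{pq}$, the integrand equals
\[
\prod_{P\in\cP}T^{A_P(r)}\big(f_P\circ T^{P(pu)}\circ S_q\big)\cdot T^{B_P(r)}\big(f_P\circ T^{P(qu)}\circ S_p\big),
\]
where $A_P(r)=(P(pur)-P(pu))/q$ and $B_P(r)=(P(qur)-P(qu))/p$. These polynomials all vanish at $r=1$, so two of them are equal or have non-constant difference. The polynomial $A_{P_0}$ is non-constant and differs from $A_P$ for $P\neq P_0$. If $A_{P_0}=B_P$, then $P_0$ and $P$ have the same degree $d\geq1$, and their leading coefficients $c_0,c$ satisfy $c_0p^{d+1}=cq^{d+1}$. This is impossible because $p\nmid c$.

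So, after merging factors with equal polynomials, the function attached to $A_{P_0}$ is $f_{P_0}\circ T^{P_0(pu)}\circ S_q$. It is orthogonal to $\cZ_s$ by \eqref{HKinv}. By (E2), the mean $\E_{r\to1}$ of the integral is $0$, and Lemma~\ref{primes} gives \eqref{offdiag}.
\end{proof}

\section{Controlling the ``structured'' component}

\subsection{Uniform recurrence for structured families}

The move from $n$ to $ny$ has a step that depends on the starting point, so Szemer\'edi-type theorems do not apply to it directly. On a nilmanifold, however, the same limit distribution is produced by fixed translations.

\begin{lemma}\label{nilrec}
Let $\psi$ be a $[0,1]$-valued $s$-step polynomial nilsequence with $\mean(\psi)\geq\eta>0$, and let $\phi_v$, $v\in V$, be as in Lemma~\ref{diag}. Then $\mean(\prod_v\psi\circ\phi_v)\geq c_0$, where $c_0>0$ depends only on $\eta$, $s$ and $|V|$.
\end{lemma}

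\begin{proof}
By approximation we may assume $\psi=F\circ\zeta$ with $0\leq F\leq1$ and $\int_{X_0}F\,dm_{X_0}\geq\eta/2$. In the notation of Lemma~\ref{diag}, we must bound $I=\int_Y\prod_vF(z_v)\,dm_Y(z)$ from below.

Since $H$ is connected, we can choose $a=(a_v)\in H$ whose image in the horizontal torus of $Y$ generates a dense subgroup. Every power $a^m$, $m\geq1$, is then uniquely ergodic on $Y$ (see \cite{HK18}). Start the orbit at a diagonal point of $X_0^V$ and integrate over that point. This gives
\[
I=\lim_{J\to\infty}\E_{j\in[J]}\int_{X_0}\prod_{v\in V}F(a_v^{jm}z)\,dm_{X_0}(z)\qquad\text{for every }m\geq1.
\]
The maps $a_v^j$ preserve $m_{X_0}$ and generate a nilpotent group of class at most $s$. Take $C$ from (E4) for the parameters $\eta/2$, $s$, $|V|$, and sum over $m\in[C]$. We obtain $CI\geq1/C$.
\end{proof}

In the rest of this section, $(X,\mu,T)$ has order $s$ and $\cD$ is formed with the full $\sigma$-algebra.

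\begin{lemma}\label{famrec}
Let $\Psi\in\cD$ be $[0,1]$-valued with $\langle1,\Psi\rangle\geq\eta>0$. For $v\in V$, let $a_v,b_v\in\Z[n,h]$ vanish identically at $h=0$. Then
\[
\E_{n\to1}\E_{h\to0}\int\prod_{v\in V}T^{a_v(n,h)}\Psi_{n+b_v(n,h)}\dmu\geq c_1,
\]
where $c_1>0$ depends only on $\eta$, $s$ and $|V|$.
\end{lemma}

\begin{proof}
Write $\Psi$ as in \eqref{struct}, with $\phi$ extended to a multi-affine map $[0,1]^m\to[0,1]$. Replace the $1_{C_i}$ by $[0,1]$-valued approximants whose orbits are almost surely $s$-step nilsequences. This changes both means by an arbitrarily small amount. So we may assume that $\psi_x(t,n)=\Psi_n(T^tx)$ is almost surely an $s$-step polynomial nilsequence, and that $\int\mean(\psi_x)\dmu\geq3\eta/4$, where $\mean$ is centered at $(0,1)$. Then $\mean(\psi_x)\geq\eta/2$ on a set of measure at least $\eta/4$.

As $T$ preserves $\mu$, we may replace $x$ by $T^tx$ in the integral and average over $t$. By Lemma~\ref{fubini}, the mean in the statement equals $\int\mean(\prod_v\psi_x\circ\phi_v)\dmu$, where $\phi_v(t,n,h)=(t+a_v(n,h),n+b_v(n,h))$. Now apply Lemma~\ref{nilrec}.
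\end{proof}

\subsection{Proof of Theorem~\ref{structured}}

The sets $B_n$ are arbitrary. We find many large grids on which a structured approximation to them is large, and then apply the polynomial Szemer\'edi theorem inside each grid. This follows a familiar way of lifting recurrence from a factor; compare \cite{BL}.

\begin{proof}
\emph{Step 1: the grids.} Write $P(1+h)=\sum_{r=1}^dc_{P,r}h^r$, and put $\mathbf c_P(j)=(c_{P,r}j^r)_{r\in[d]}\in\Z^d$. For $u\in\Z^d$, let $a_u(n,h)=\sum_{r=1}^du_rn^{r-1}h^r$. Then
\begin{equation}\label{gridid}
a_{u+\mathbf c_P(j)}(n,h)=a_u(n,h)+P(1+jnh)/n.
\end{equation}
By the multidimensional polynomial Szemer\'edi theorem \cite{BL}, there is $L=L(\eta,\cP)$ such that every subset of $[L]^d$ of density at least $\eta/8$ contains $\{u+\mathbf c_P(j):P\in\cP\}$ for some $u\in[L]^d$ and $j\in[L]$. Let $c_1\leq1$ be the constant of Lemma~\ref{famrec} for $\eta/2$, $s$ and $|V|=L^d(L+1)$. Put $\eps=\eta c_1/16$.

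By \eqref{near}, there is a $[0,1]$-valued $\Xi\in\cD$ such that
\begin{equation}\label{approx}
\Big|\E_{n\in\bP^l}\int(1_{B_n}-\Xi_n)K_n\dmu\Big|\leq\eps\qquad\text{for all }K\in\cD\text{ with }|K|\leq1.
\end{equation}
Let $\Psi\in\cD$ be the indicator of the event that $\Xi\geq\eta/4$ and $\Phi\geq\eta/4$. We have $\langle\Xi,\Phi\rangle\geq3\eta/4$ and $\Xi\Phi\leq\Psi+\eta/4$, so $\langle1,\Psi\rangle\geq\eta/2$. Define
\[
W_{n,h}=\prod_{u\in[L]^d}\prod_{j=0}^LT^{a_u(n,h)}\Psi_{n(1+jnh)}.
\]
Abbreviate $\E_{n\in\bP^l}\E_{h\to0}\int F_{n,h}\dmu$ by $[\![F]\!]$. In each use below, the inner mean exists by Lemma~\ref{corr}. Lemmas~\ref{corr}(ii) and \ref{famrec} give $[\![W]\!]\geq c_1$.

\emph{Step 2: the sets $B_n$ are dense on the grids.} We claim that for every $u\in[L]^d$,
\begin{equation}\label{marg}
\big|[\![W\cdot T^{a_u}(1_{B_n}-\Xi_n)]\!]\big|\leq\eps.
\end{equation}
Put $U_{n,h}=T^{-a_u(n,h)}W_{n,h}$. For fixed $h$ in a suitable progression $q\N$, the family $v_h=(U_{n,h})_n$ is a $[0,1]$-valued member of $\cD$. By Lemma~\ref{corr}, the weak mean $v^*=\E_{h\to0}v_h$ exists in the Hilbert space completion of $\cD$, and the weak mean $U_n^*=\E_{h\to0}U_{n,h}$ exists in $L^2(\mu)$. For $K\in\cD$, parts (i) and (ii) of that lemma give
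\begin{align*}
\E_{n\in\bP^l}\|U_n^*-K_n\|_2^2&=\E_{n\in\bP^l}\E_{h\to0}\E_{h'\to0}\int(U_{n,h}-K_n)(U_{n,h'}-K_n)\dmu\\
&=\E_{h\to0}\E_{h'\to0}\langle v_h-K,v_{h'}-K\rangle=\|v^*-K\|^2.
\end{align*}
Since $v^*$ lies in the closed convex hull of the $v_h$, this can be made arbitrarily small with a $[0,1]$-valued $K$. The left side of \eqref{marg} is $|\E_{n\in\bP^l}\int(1_{B_n}-\Xi_n)U_n^*\dmu|$, so \eqref{marg} follows from \eqref{approx}.

Let $\Theta_{n,h}=\E_{u\in[L]^d}T^{a_u(n,h)}1_{B_n}$. The factors with $j=0$ show that $T^{a_u}\Xi_n\geq\eta/4$ wherever $W=1$. Hence $[\![W\Theta]\!]\geq\frac\eta4[\![W]\!]-\eps$.

\emph{Step 3: counting patterns.} At a point where $\Theta\geq\eta/8$, the choice of $L$ applies to the set of $u$ with $T^{a_u}1_{B_n}=1$. By \eqref{gridid}, we get the pointwise inequality
\[
W_{n,h}\Theta_{n,h}\leq\frac\eta8W_{n,h}+\sum_{u\in[L]^d}\sum_{j=1}^LT^{a_u(n,h)}\Big(\Psi_{n(1+jnh)}\prod_{P\in\cP}T^{P(1+jnh)/n}1_{B_n}\Big).
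\]
Apply $[\![\cdot]\!]$. For each fixed $n$, use Lemma~\ref{corr}(ii),(iii) with $y=1+jnh$. Every term of the double sum then has the same mean
\[
I=\E_{n\in\bP^l}\E_{y\in\bP^k}\int\Psi_{ny}\prod_{P\in\cP}T^{P(y)/n}1_{B_n}\dmu.
\]
Therefore $L^{d+1}I\geq\frac\eta8[\![W]\!]-\eps\geq\eta c_1/16$. Since $\Phi\geq\frac\eta4\Psi$, the theorem holds with $c_2=\eta^2c_1/(64L^{d+1})$.
\end{proof}

\section{Polynomials vanishing at zero}

\subsection{Construction of the density}

Richter and Tsinas \cite{RTs} average $1_A(m^en)$, with $n$ distributed according to an ergodic mean and $m$ confined to shrinking polynomial Bohr sets. We keep this scheme, but we let the constraint on $m$ depend on $n$.

Fix an extreme point $\beta$ of the set of shift-invariant means on $\ell^\infty(\N)$, regarded as a mean on $\ell^\infty(\Z)$. Let $\gamma=\LIM_M\logE_{[M]}$. Subscripts indicate the variable being averaged. Let $\mathcal N$ be the uniformly closed algebra of functions on $\N\times\Z$ generated by the functions
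\[
(m,n)\mapsto1_{q\mid m}\,\psi(n+Q(m)),
\]
where $\psi$ is a basic nilsequence and $Q\in\Q[m]$ satisfies $Q(0)=0$ and $Q(q\Z)\subseteq\Z$.

\begin{definition}\label{defdens}
Let $\cF$ be a finite set of basic nilsequences, and let $\cQ\subseteq\Q[m]$ be a finite set of polynomials vanishing at $0$, with $0\in\cQ$. Let $\cW(\cF,\cQ)$ be the set of non-negative $w\in\mathcal N$ such that, for all $Q\in\cQ$:
\begin{enumerate}[label=(\alph*)]
\item if $w(m,n)>0$, then $Q(m)\in\Z$ and $|\psi(n+Q(m))-\psi(n)|\leq1$ for all $\psi\in\cF$;
\item $\gamma_m\beta_n\big(w(m,n)f(n+Q(m))\big)=\beta(f)$ for all $f\in\ell^\infty(\Z)$.
\end{enumerate}
For $A\subseteq\N$ and $e\in\N$, define
\[
d_e(A)=\inf_{\cF,\cQ}\ \sup_{w\in\cW(\cF,\cQ)}\gamma_m\beta_n\big(w(m,n)1_A(m^en)\big).
\]
\end{definition}

Since the members of $\cF$ can be rescaled, (a) says that the shifts $Q(m)$ barely move the given nilsequences at $n$. Condition (b) says that the weight introduces no bias at the points $n+Q(m)$. Weights with these two features are used by Green and Tao \cite{GT3} in a proof of Szemer\'edi's theorem.

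The definition shows that $d_e$ vanishes on sets of upper Banach density zero. It also shows that $d_e(A)=\delta$ if $\beta_n(1_A(m^en)\psi(n))=\delta\beta(\psi)$ for all $m$ and all nilsequences $\psi$.

\begin{lemma}\label{weights}
Each set $\cW(\cF,\cQ)$ is non-empty.
\end{lemma}

\begin{proof}
Realize all members of $\cF$ along one orbit $\zeta(n)=a^nx_0$ in a product nilmanifold. Let $q_0$ be a common denominator for $\cQ$, and apply Lemma~\ref{diag} with $\phi_Q(n,m)=n+Q(q_0m)$ to obtain $X_0$, $Y$ and $H$. Choose $t$ that works in Theorem~\ref{orbit}(i) for both orbits, and put $q=tq_0$. Then $t\mid Q(m)$ whenever $q\mid m$.

Let $m_\Delta$ be the copy of $m_{X_0}$ on the diagonal. Let $\rho$ be a probability measure on $H$ with continuous density and small compact support around the identity. As $Y$ is a quotient of $H$ by a discrete subgroup, $\rho*m_\Delta$ has a continuous density $u$ with respect to $m_Y$. It is supported close to the diagonal. By Lemma~\ref{diag}, all its marginals equal $m_{X_0}$. Define
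\[
w(m,n)=q1_{q\mid m}\sum_{i=0}^{t-1}1_{t\mid n-i}\;u\big((\zeta(n-i+Q(m)))_{Q\in\cQ}\big).
\]
By the Tietze and Stone--Weierstrass theorems, $w\in\mathcal N$. By uniform continuity, (a) holds if the support of $\rho$ is small enough.

The left side of (b) equals $\gamma_m\beta_n(w(m,n-Q(m))f(n))$. For each $m\in q\N$, the sequence $w(m,\cdot-Q(m))$ lies in the span of the sequences $1_{t\mid n-i}F(\zeta(n-i))$ with $F\in C(X_0)$, and so does the constant $1$. By orthogonal projection and approximation in $L^2(\beta)$, it suffices to verify (b) when $f$ is one of these sequences. For such $f$, well distribution shows that the left side of (b) is
\[
\frac1t\int_Yu(z)F(z_Q)\,dm_Y(z)=\frac1t\int_{X_0}F\,dm_{X_0}=\beta(f).\qedhere
\]
\end{proof}

The mean $\beta$ defines an ergodic measure $\mu$ for the shift $T$ on the Stone--\v Cech compactification $\Omega$ of $\Z$. We identify $\ell^\infty(\Z)$ with $C(\Omega)$. Any countable collection of functions on $\Omega$ is measurable with respect to a separable factor, to which the results of Section~2 apply. Let $\cG$ be the $\sigma$-algebra generated by all basic nilsequences.

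\begin{lemma}\label{global}
If $F\in L^\infty(\mu)$ and $\E(F\mid\cG)=0$, then $\E(F\mid\cZ_s)=0$ for every $s$, in every separable factor containing $F$.
\end{lemma}

\begin{proof}
In an ergodic system, $\cZ_s$ is an inverse limit of nilsystems \cite{HK05}. So it suffices to show that each factor map $\pi$ from $\Omega$ to an ergodic nilsystem $(X,a)$ is $\cG$-measurable modulo null sets. For $x\in X$, let $\pi_x\colon\Omega\to X$ be the continuous extension of $n\mapsto a^nx$. We show that $\pi=\pi_x$ almost everywhere for some $x$.

There is a tower $X=X^{(s)}\to\dots\to X^{(0)}=\{\ast\}$ in which each map is the quotient by a free action of a compact abelian group commuting with $a$. Suppose that $\pi$ and $\pi_x$ agree almost everywhere in $X^{(j-1)}$. Their images in $X^{(j)}$ then differ by a measurable $T$-invariant function with values in that group. By ergodicity it is a constant $\theta$. Replace $x$ by a point whose image in $X^{(j)}$ is the translate by $\theta$ of the image of $x$. Then $\pi$ and $\pi_x$ agree in $X^{(j)}$, and we conclude by induction.
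\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}
By Lemma~\ref{weights}, the sets $\cW(\cF,\cQ)$ form a filter base, and $d_e$ is a limit superior of finitely additive probability measures. So it is normalized, monotone and subadditive. Logarithmic averaging gives $\gamma_m(b1_{b\mid m}f(m/b))=\gamma(f)$. Hence, if $\cQ$ contains the polynomial $m$, the map $w\mapsto b1_{b\mid m}w(m/b,n)$ is a bijection from $\cW(\cF,\cQ)$ to $\cW(\cF,\{Q(\cdot/b):Q\in\cQ\})$. Both collections of sets are cofinal, so $d_e(A/b^e)=d_e(A)$.

Now let $\delta=d_e(A)>0$, and assume $0\in\cP$. Put $g_m=1_{A/m^e}$, $\tilde g_m=\E(g_m\mid\cG)$ and $w_m=w(m,\cdot)$. Choose an ultrafilter on the set of weights that contains every $\cW(\cF,\cQ)$ and attains the limit superior defining $d_e(A)$. For uniformly bounded $\Phi=(\Phi_m)$, defined for all $m$ in some $q\N$, let $\nu(\Phi)$ be the limit of $\gamma_m\int w_m\Phi_m\dmu$ along this ultrafilter.

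\emph{Step 1: properties of $\nu$.} Condition (b) extends to $L^\infty(\mu)$ by density. So $\nu(T^{Q(m)}F)=\int F\dmu$ for all bounded $F$ and all $Q\in\Q[m]$ with $Q(0)=0$. If $F$ is $\cG$-measurable, we can approximate it in $L^1$ by a basic nilsequence and use (a). This gives
\begin{equation}\label{rigid}
\nu\big(|T^{Q(m)}F-F|\big)=0.
\end{equation}
Since $0\leq\nu(g_mF)\leq\int F\dmu$ for $F\geq0$, there is $G\colon\Omega\to[0,1]$ with $\nu(g_mF)=\int GF\dmu$ for all bounded $F$. We have $\int G\dmu=\delta$, so $\nu(g_mG)=\int G^2\dmu\geq\delta^2$. Thus a single bounded weight $w$ satisfies $\gamma_m\int w_mg_mG\dmu\geq\delta^2/2$. It follows that there are $\eta>0$ and an infinite set $I\subseteq\N$ with $\int g_aG\dmu\geq2\eta$ for all $a\in I$.

\emph{Step 2: the structured term.} For $a\in I$, put $Q_{a,P}(m)=P(m/a)/a^e$. For $a^{e+1}\mid m$, define
\[
K^a_m=g_a\prod_{P\neq0}T^{Q_{a,P}(m)}g_a,\qquad\tilde K^a_m=g_a\prod_{P\neq0}T^{Q_{a,P}(m)}\tilde g_a.
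\]
The integral of $g_a$ over $\{\tilde g_a<\eta\}$ is at most $\eta$. So \eqref{rigid} gives
\[
\nu(\tilde K^ag)=\int g_a\,\tilde g_a^{\,|\cP|-1}G\dmu\geq\eta^{|\cP|}.
\]

\emph{Step 3: the random term.} Let $R^a=K^a-\tilde K^a$. Comparing leading coefficients, we can thin out $I$ so that the polynomials $Q_{a,P}$, with $a\in I$ and $P\neq0$, are all distinct. We claim that $\nu(R^aR^{a'})=0$ for distinct $a,a'\in I$.

By telescoping, $R^a$ is a sum of products, each containing a factor $T^{Q_{a,P}(m)}(g_a-\tilde g_a)$ with $P\neq0$. Multiply one such product by $R^{a'}$ and by a product of generators of $\mathcal N$, and merge factors with equal polynomials. The function attached to $Q_{a,P}$ is then $g_a-\tilde g_a$ times a nilsequence, so it is orthogonal to $\cG$. By Lemma~\ref{global} and (E2), the integral has mean zero in $m$. Hence $\gamma_m\int w_mR^a_mR^{a'}_m\dmu=0$ for every weight $w$ supported where $R^a$ and $R^{a'}$ are defined. This proves the claim.

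Since $|R^a|\leq1$, Bessel's inequality gives $\nu(R^ag)\to0$ as $a\to\infty$ in $I$. So $\nu(K^ag)>0$ for some $a$. There is therefore a multiple $m\geq2a$ of $a^{e+1}$ such that $K_m^a(n)g_m(n)=1$ for infinitely many $n\in\N$. For large such $n$, take $x=a^en$ and $y=m/a$. Then $x+P(y)=a^e(n+Q_{a,P}(m))\in A$ for all $P\in\cP$, and $xy^e=m^en\in A$.
\end{proof}

\section{Open questions}

Theorem~\ref{thmA} settles the patterns \eqref{pattern}, in which the product $xy$ occurs once. We have not been able to allow it to occur twice.

\begin{question}
Let $\cP,\cQ\subseteq\Z[y]$ be finite sets of polynomials vanishing at $1$. Must every set of positive upper logarithmic density contain $\{x+P(y):P\in\cP\}\cup\{xy+Q(y):Q\in\cQ\}$ for some $x,y\geq2$?
\end{question}

Our method does not handle $\{x,xy,xy+y-1\}$, because the structure theorem needs the multiplicative part of the pattern to be a function of $xy$ alone.

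Our proofs also give no explicit constants. For pairs, \cite{Ric} obtains the optimal correlation bound $\delta^2-\eps$, whereas the constant in Theorem~\ref{tech} comes from compactness.

\begin{question}
How does $C(\delta,\cP)$ in Theorem~\ref{thmFin} grow as $\delta\to0$, already for the pattern $\{x,x+y-1,xy\}$?
\end{question}

\begin{thebibliography}{GTZ12}
\small
\bibitem[AKS99]{AKS} R.~Ahlswede, L.~Khachatrian and A.~S\'ark\"ozy, On the quotient sequence of sequences of integers, \emph{Acta Arith.} 91 (1999), 117--132.
\bibitem[BL96]{BL} V.~Bergelson and A.~Leibman, Polynomial extensions of van der Waerden's and Szemer\'edi's theorems, \emph{J. Amer. Math. Soc.} 9 (1996), 725--753.
\bibitem[CFH11]{CFH} Q.~Chu, N.~Frantzikinakis and B.~Host, Ergodic averages of commuting transformations with distinct degree polynomial iterates, \emph{Proc. Lond. Math. Soc.} 102 (2011), 801--842.
\bibitem[DE36]{DE} H.~Davenport and P.~Erd\H os, On sequences of positive integers, \emph{Acta Arith.} 2 (1936), 147--151.
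\bibitem[FHK13]{FHK} N.~Frantzikinakis, B.~Host and B.~Kra, The polynomial multidimensional Szemer\'edi theorem along shifted primes, \emph{Israel J. Math.} 194 (2013), 331--348.
\bibitem[GS25]{GS} B.~Green and M.~Sawhney, Bounds for monochromatic solutions to $\{x+y,xy\}$, arXiv:2511.09365.
\bibitem[GT10a]{GT1} B.~Green and T.~Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.
\bibitem[GT10b]{GT3} B.~Green and T.~Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in \emph{An irregular mind}, Bolyai Soc. Math. Stud. 21, 2010, 261--334.
\bibitem[GT12]{GT2} B.~Green and T.~Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012), 541--566.
\bibitem[GTZ12]{GTZ} B.~Green, T.~Tao and T.~Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012), 1231--1372.
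\bibitem[HK05]{HK05} B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.
\bibitem[HK18]{HK18} B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, Amer. Math. Soc., 2018.
\bibitem[Kal02]{Kal} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.
\bibitem[Lei98]{Lei98} A.~Leibman, Multiple recurrence theorem for measure preserving actions of a nilpotent group, \emph{Geom. Funct. Anal.} 8 (1998), 853--931.
\bibitem[Lei05a]{Lei05a} A.~Leibman, Convergence of multiple ergodic averages along polynomials of several variables, \emph{Israel J. Math.} 146 (2005), 303--315.
\bibitem[Lei05b]{Lei05b} A.~Leibman, Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 215--225.
\bibitem[LS26]{LS} S.~Li and Y.~Su, Solutions to several problems on infinite sumset configurations, arXiv:2610.39637.
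\bibitem[Mor17]{Mor} J.~Moreira, Monochromatic sums and products in $\N$, \emph{Ann. of Math.} 185 (2017), 1069--1090.
\bibitem[Ope26]{OAI} OpenAI, Monochromatic finite sums and products in the positive integers, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[Ric25]{Ric} F.~K.~Richter, Sums and products in sets of positive density, arXiv:2507.00515.
\bibitem[RTe26]{RTe} F.~K.~Richter and J.~Ter\"av\"ainen, Sum-product patterns in the shifted primes, arXiv:2610.03417.
\bibitem[RTs26]{RTs} F.~K.~Richter and K.~Tsinas, Density regularity of $\{x,x+y,xy\}$ in the integers, arXiv:2609.30410.
\end{thebibliography}

\end{document}
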